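\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Local maxima of real polynomials]
{Local maxima of real polynomials in two variables and the distributions of their critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the largest number of strict local maxima of a real polynomial of degree $d$ in two variables. It equals $[((d-1)^2+1)/2]$ for every $d\ge2$ except $d=3$, where it equals $1$. This answers a question of Arnold. We then list, for every $d$, all possible numbers of maxima, saddles and minima of a polynomial of degree $d$ with $(d-1)^2$ nondegenerate real critical points. For $d\ge5$ the only restrictions are those given by B\'ezout's theorem and the Poincar\'e--Hopf theorem. As an application, a polynomial Hamiltonian vector field of degree $n\ge4$ can have the maximal number of centers with any prescribed number of them rotating clockwise.
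\end{abstract}

\section{Introduction}

The first part of Hilbert's 16th problem concerns one level curve of a real polynomial $f(x,y)$. The corresponding problem for the family of all level curves begins with the critical points of $f$. Arnold asked how many local maxima a polynomial of degree $d$ in two variables can have, and what happens when all its $(d-1)^2$ critical points are real, see \cite{Ar}. The possible numbers of maxima, minima and saddles were also studied by Durfee, Kronenfeld, Munson, Roy and Westby \cite{DKMRW}.

Let $\mu(d)$ be the largest number of strict local maxima of a real polynomial of degree $d$ on $\R^2$. The local extrema of $f$ are the centers of the Hamiltonian vector field $(-f_y,f_x)$, and their total number is well understood. It is at most $[((d-1)^2+1)/2]$, where $[\cdot]$ is the integer part, see \cite{CGM,DKMRW}. He, Liu and Xiao \cite{HLX} refined this to $[((d-1)^2+1-r)/2]$ when the leading form of $f$ has $r$ real linear factors, and proved that the refined bound is sharp. These results do not distinguish maxima from minima. For instance, a sum $p(x)+q(y)$ can attain the first bound, but only about half of its extrema are then maxima.

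Shustin \cite{Sh} adapted Viro's patchworking \cite{Vi} to critical points. He constructed polynomials with almost all prescribed numbers of maxima, minima and saddles; we follow the account of this work in \cite[Section 1]{Du}. For higher dimensions see \cite{IS,De}. Vassiliev \cite{Va} classified the generic Morse polynomials of degree at most four up to isotopy, and his tables give $\mu(3)=1$ and $\mu(4)=5$. To our knowledge, the exact value of $\mu(d)$ has remained open for $d\ge5$.

Our first goal is to find this value. We prove in Theorem \ref{main1} that
$$
\mu(d)=\left[\frac{(d-1)^2+1}{2}\right]\qquad (d\ge2,\ d\ne3).
$$
Thus a polynomial can have the largest possible number of extrema without having a single minimum.

Our second goal is to describe the polynomials whose critical points are all real. Theorem \ref{main2} gives the complete list of their numbers of maxima, saddles and minima. Apart from two cases in degree three and two in degree four, everything allowed by the index count occurs.

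The starting point is the counting argument of \cite{HLX}. B\'ezout's theorem and the indices of the critical points at infinity give an inequality so tight that, in the case of equality, critical points of one kind determine all the others. There it is used to obtain centers from saddles. Here it reduces both theorems to exhibiting enough extrema of the right kinds, without locating any saddle or checking any nondegeneracy. The method of gluing critical points, including the use of trinomials to produce extrema, is due to Viro and Shustin. We add two ingredients. One is a subdivision of the Newton triangle in which the kind of every extremum can be chosen separately. The other is a special block, with two maxima on a narrow curved ridge, which completes the construction in odd degree.

Section 2 contains the known count and four elementary lemmas. In Section 3 we carry out the constructions and determine $\mu(d)$. In Section 4 we classify the distributions of critical points and apply the result to centers.

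\section{Preliminaries}

All polynomials are real. We write $z=(x,y)$ and $z^\alpha=x^{\alpha_1}y^{\alpha_2}$. The \emph{leading form} of a polynomial is its homogeneous part of highest degree. We call a polynomial \emph{generic} if its leading form has no multiple complex factor and its real critical points are nondegenerate. Generic polynomials are dense among those of degree at most $d$: perturb the leading form, and then add a small linear function chosen by Sard's theorem.

For $0\le r\le d$ with $r\equiv d \pmod 2$, define the integer
$$
E(d,r)=\frac{(d-1)^2+1-r}{2}.
$$
The numbers of local maxima, saddles and local minima are denoted by $m_+$, $m_\times$ and $m_-$.

\begin{proposition}[{\cite[Lemmas 3.3 and 3.4]{HLX}}]\label{count}
Let $f$ be generic of degree $d\ge2$, and let its leading form have $r$ real linear factors. Then
$$
m_++m_--m_\times=1-r,\qquad m_++m_-+m_\times\le(d-1)^2 .
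$$
Hence $m_++m_-\le E(d,r)$, with equality if and only if $f$ has $(d-1)^2$ real critical points.
\end{proposition}

The inequality is B\'ezout's theorem. The identity is the Poincar\'e--Hopf theorem, because the $2r$ infinite critical points of $(-f_y,f_x)$ are nodes; see also \cite[Section 5]{Du}.

We detect extrema by a condition which is stable under perturbation. A compact set $K\subset\R^2$ is a \emph{cap} of a continuous function $g$ if
$$
\max_K g>\max_{\partial K}g,
$$
and a \emph{cup} of $g$ if it is a cap of $-g$. When we say that $g$ has $N$ caps, or $N$ cups, we mean that they are pairwise disjoint. A cap contains a local maximum, and it remains a cap for all functions uniformly close to $g$ on $K$. Caps are preserved by changes of coordinates and by multiplying $g$ by a positive constant. Suppose that $\Omega$ is open, $c<\sup_\Omega g$, and $\{z\in\Omega: g(z)\ge c\}$ is compact. Then this set is a cap.

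A binary form has \emph{$r$ crossings} if it takes opposite signs at the ends of each of $r$ arcs of the unit circle whose images in $\mathbb{RP}^1$ are pairwise disjoint. This property is also stable, and it implies that the form has at least $r$ real linear factors.

\begin{lemma}\label{trinomial}
Let $\alpha,\beta\in\Z^2$ be linearly independent modulo $2$, and let $\gamma=p\alpha+q\beta\in\Z^2$ with $p,q>0$ and $p+q<1$. Let $c_\alpha,c_\beta\neq0$. For a suitable $c_\gamma\in\{1,-1\}$, the trinomial
$$
g=c_\alpha z^\alpha+c_\beta z^\beta+c_\gamma z^\gamma
$$
has a cap in $(\R^*)^2$. For a suitable $c_\gamma\in\{1,-1\}$, it has a cup in $(\R^*)^2$.
\end{lemma}

\begin{proof}
By independence modulo $2$, there is an open quadrant in which the first two terms are negative. Choose $c_\gamma$ so that the third term is positive there. The functions $X=|c_\alpha z^\alpha|$ and $Y=|c_\beta z^\beta|$ map this quadrant diffeomorphically onto $(0,\infty)^2$, and $g=cX^pY^q-X-Y$ with $c>0$.

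We have $g>0$ when $X=Y$ is small. If $g\ge\varepsilon>0$, then $X+Y\le c(X+Y)^{p+q}$ and $X^pY^q\ge\varepsilon/c$. So $\{g\ge\varepsilon\}$ is a compact subset of the quadrant, and it is a cap for small $\varepsilon$. To obtain a cup, apply this to $-c_\alpha,-c_\beta$ and change all signs.
\end{proof}

\begin{lemma}\label{twoforms}
Let $\varphi,\psi$ be forms of degrees $k\ge1$ and $k+1$. Let $J$ be a closed arc of the unit circle on which $\varphi>0>\psi$. Suppose that $\varphi^{k+1}/|\psi|^k$ is larger at some point of $J$ than at both ends. Then $\varphi+\psi$ has a cap in $\{\rho\theta:\rho>0,\ \theta\in J\}$.
\end{lemma}

\begin{proof}
The maximum of $\varphi+\psi$ on the ray through $\theta\in J$ is
$$
\frac{k^k}{(k+1)^{k+1}}\,\frac{\varphi(\theta)^{k+1}}{|\psi(\theta)|^k}.
$$
Uniformly in $\theta\in J$, the function tends to $0$ as $\rho\to0$ and to $-\infty$ as $\rho\to\infty$. Hence $\{\rho\theta:\varepsilon\le\rho\le1/\varepsilon,\ \theta\in J\}$ is a cap for small $\varepsilon$.
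\end{proof}

Let $\Delta_d$ be the triangle with vertices $(0,0)$, $(d,0)$, $(0,d)$. We consider subdivisions of $\Delta_d$ into convex lattice polygons, called cells, which meet along full sides or at vertices. A subdivision is \emph{regular} if its cells are the maximal domains of linearity of a convex function $\nu$.

To \emph{pull} a lattice point $P$ which is not a vertex is to replace each cell containing $P$ by the triangles joining $P$ to the sides of that cell which do not contain $P$.

\begin{lemma}\label{pull}
Pulling a point preserves regularity.
\end{lemma}

\begin{proof}
This is standard, see \cite{DRS}. Let $\chi$ be affine on the new cells, equal to $1$ at $P$ and to $0$ at the other vertices. On each old cell, $\chi$ is concave, and its maximal domains of linearity are the new cells. For small $\varepsilon>0$, the function $\nu-\varepsilon\chi$ is still strictly convex across the old edges.
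\end{proof}

For $f=\sum c_\alpha z^\alpha$ and a cell or side $\sigma$, put $f_\sigma=\sum_{\alpha\in\sigma}c_\alpha z^\alpha$. The next lemma is the elementary part of the patchworking of \cite{Vi,Sh}.

\begin{lemma}\label{glue}
Let $\nu$ define a regular subdivision of $\Delta_d$. Let $f=\sum_{\alpha\in\Delta_d}c_\alpha z^\alpha$, and put $F_s=\sum c_\alpha s^{\nu(\alpha)}z^\alpha$. The following hold for all small $s>0$.
\begin{itemize}
\item[(i)] If each $f_\sigma$ has $N_\sigma$ caps in $(\R^*)^2$, then $F_s$ has $\sum_\sigma N_\sigma$ caps. The same is true for cups.
\item[(ii)] Suppose that, for each side $\tau$ of a cell on the hypotenuse of $\Delta_d$, the polynomial $f_\tau(t,1)$ changes sign at $r_\tau$ or more points $t\ne0$. Then the part of $F_s$ of degree $d$ has $\sum_\tau r_\tau$ crossings.
\end{itemize}
\end{lemma}

\begin{proof}
On a cell $\sigma$ write $\nu(\alpha)=\kappa+\lambda_1\alpha_1+\lambda_2\alpha_2$. Outside $\sigma$ the left side is strictly larger. Therefore
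$$
s^{-\kappa}F_s(s^{-\lambda_1}x,s^{-\lambda_2}y)\longrightarrow f_\sigma(x,y)\qquad(s\to0),
$$
uniformly on compact sets. So the rescaled caps of $f_\sigma$ are caps of $F_s$. Different cells have different vectors $(\lambda_1,\lambda_2)$. Hence the corresponding rescalings of compact subsets of $(\R^*)^2$ are disjoint for small $s$. This proves (i).

The sides $\tau$ are the maximal intervals of linearity of $\nu$ on the hypotenuse. The same argument in the single variable $t=x/y$ proves (ii).
\end{proof}

\section{The number of local maxima of real polynomials}

The main result of this section is the following.

\begin{theorem}\label{main1}
For $d\ge2$,
$$
\mu(d)=\begin{cases}\left[\dfrac{(d-1)^2+1}{2}\right],& d\ne3,\\[2mm] 1,& d=3.\end{cases}
$$
Moreover, $\mu(d)$ is attained by a polynomial with $(d-1)^2$ nondegenerate real critical points and no local minimum.
\end{theorem}

\subsection{The upper bound and the case of equality}

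\begin{proof}[Proof of the upper bound in Theorem \ref{main1}]
Small disjoint discs around strict local maxima are caps. They remain caps for a nearby generic polynomial of degree $d$. So Proposition \ref{count} gives $\mu(d)\le[((d-1)^2+1)/2]$.

If a cubic had two strict local maxima, so would its restriction to the line through them. This is impossible for a polynomial of degree at most three in one variable. Hence $\mu(3)\le1$.
\end{proof}

The same count turns a lower bound for caps and cups into an exact description.

\begin{lemma}\label{exact}
Let $f$ have degree $d\ge2$. Suppose that $f$ has $E(d,r)-l$ caps and $l$ cups, and that its leading form has $r$ crossings. Then every generic polynomial of degree $d$ close enough to $f$ has $(d-1)^2$ real critical points, with $m_+=E(d,r)-l$ and $m_-=l$. Its leading form has exactly $r$ real linear factors.
\end{lemma}

\begin{proof}
Such a polynomial has $m_+\ge E(d,r)-l$ and $m_-\ge l$, and its leading form has $r'\ge r$ real linear factors. By Proposition \ref{count},
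$$
E(d,r)\le m_++m_-\le E(d,r')\le E(d,r).
$$
So equality holds throughout.
\end{proof}

\subsection{Two subdivisions of the Newton triangle}

Let $D\ge3$ be odd. Write $\langle i,h\rangle$ for the exponent of $x^iy^{h-i}$, and call the segment on which $h$ is constant \emph{row $h$}. The odd rows cut $\Delta_D$ into $\Delta_1$ and the strips
$$
\Sigma_k=\{k-1\le h\le k+1\},\qquad k=2,4,\dots,D-1.
$$
In $\Sigma_k$ put
$$
A_i=\langle i,k-1\rangle,\qquad B_i=\langle i,k\rangle,\qquad C_i=\langle i,k+1\rangle .
$$
Cut $\Sigma_k$ along the chords
\begin{equation}\label{chords}
A_0C_1,\qquad A_0C_3,\qquad A_{2j}C_{2j+5}\ \ \Bigl(0\le j\le \frac k2-2\Bigr),\qquad A_{k-2}C_{k+1}.
\end{equation}
For $k=2$ only the first two chords occur, since the last one coincides with the second. We call the resulting polygons \emph{blocks}. Two of them, $A_0C_0C_1$ and $A_{k-2}A_{k-1}C_{k+1}$, have no interior lattice points. The others are:
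\begin{itemize}
\item the triangle $A_0C_1C_3$, with interior point $B_1$;
\item for $k\ge4$, the triangle $A_0C_3C_5$, with interior point $B_2$;
\item for $0\le j\le k/2-3$, the parallelogram $A_{2j}A_{2j+2}C_{2j+7}C_{2j+5}$, with interior points $B_{2j+3}$ and $B_{2j+4}$;
\item for $k\ge4$, the triangle $A_{k-4}A_{k-2}C_{k+1}$, with interior point $B_{k-1}$.
\end{itemize}

We use this pattern in $\Sigma_{D-1},\Sigma_{D-5},\dots$. In $\Sigma_{D-3},\Sigma_{D-7},\dots$ we use its image under the reflection $\langle i,h\rangle\mapsto\langle h-i,h\rangle$, which exchanges $x$ and $y$. In those strips the labels $A_i,B_i,C_i$ are reflected as well.

The vertices of blocks in the lower row of $\Sigma_k$ are $A_0,A_2,\dots,A_{k-2},A_{k-1}$. Those in the upper row are $C_0,C_1,C_3,\dots,C_{k+1}$. Because of the reflection, consecutive strips have the same vertices on their common row.

Now pull, in this order:
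\begin{enumerate}
\item all points $B_i$ with $i$ odd;
\item all points $B_i$ with $i$ even and $0<i<k$;
\item the midpoints of all sides of blocks which lie in a row and have lattice length two.
\end{enumerate}
Denote the resulting subdivision by $\mathcal T_D$.

For $D\ge5$ we define a second subdivision $\mathcal T_D'$ by changing only the top strip $\Sigma_{D-1}$. There we omit the first two chords in \eqref{chords}, and we do not pull $B_1$, $B_2$ or any point of row $D$. The cells of $\mathcal T'_D$ with a side on the hypotenuse are then
\begin{equation}\label{topcells}
L=A_0C_0C_5,\qquad U_j=B_{2j+3}C_{2j+5}C_{2j+7}\quad\Bigl(0\le j<\frac{D-5}{2}\Bigr).
\end{equation}

\begin{lemma}\label{regular}
The subdivisions $\mathcal T_D$ and $\mathcal T'_D$ are regular.
\end{lemma}

\begin{proof}
By Lemma \ref{pull}, it is enough to treat the subdivisions into blocks. Put $\nu=0$ on $\Delta_1$, and suppose that a suitable $\nu$ has been defined on $\Delta_{k-1}$. By a slope we mean a derivative with respect to $i$ for fixed $h$. The slopes of $\nu$ on the successive sides in row $k-1$ are strictly increasing.

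Order the blocks of $\Sigma_k$ in the direction of increasing $i$. Assign strictly increasing numbers to them, so that a block with a side in row $k-1$ receives the slope of $\nu$ on that side. Define $\nu$ on row $k+1$ to be continuous, with slope on each side equal to the number of its block.

The values at the vertices of each block now extend affinely to that block. For a parallelogram this holds because the slopes on its upper and lower sides agree. The extension is continuous. It is strictly convex across each chord, since the slope increases there. Finally, add a large multiple of $h-k+1$ on $\Sigma_k$ to make $\nu$ strictly convex across row $k-1$.
\end{proof}

In each strip consider the triangles with vertices $\gamma,\alpha,\beta$ given by the following table. We call $\gamma$ the \emph{apex}.
\begin{equation}\label{table}
\begin{array}{c|c|c|c|c|l}
\gamma&\alpha&\beta&u&v&\text{range}\\ \hline
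B_1&C_1&C_2&1&k-1&k\ge2\\
B_2&A_0&C_3&2k-2&k-2&k\ge4\\
B_{2j+3}&A_{2j}&C_{2j+5}&3k-2j-3&2k-2j-3&0\le j\le k/2-2\\
A_{2j+1}&A_{2j}&B_{2j+3}&k-1&2k-2j-3&0\le j\le k/2-2\\
A_{2j+2}&A_{2j+1}&B_{2j+3}&k-1&k-2j-3&0\le j\le k/2-2\\
B_{2j+4}&B_{2j+3}&C_{2j+7}&k&3k-2j-4&0\le j\le k/2-3
\end{array}
\end{equation}

\begin{lemma}\label{cells}
The triangles \eqref{table} have the following properties.
\begin{itemize}
\item[(i)] They are cells of $\mathcal T_D$. Except for the first two in the top strip, they are also cells of $\mathcal T'_D$.
\item[(ii)] Each of them contains no lattice point other than its vertices, and its vertices satisfy the hypotheses of Lemma \ref{trinomial}.
\item[(iii)] Every interior lattice point of $\Delta_D$ is the apex of exactly one of them. They can be ordered so that each of $\alpha,\beta$ either lies on $\partial\Delta_D$ or is the apex of an earlier triangle.
\end{itemize}
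\end{lemma}

\begin{proof}
(i) Step (1) joins each odd-numbered $B_i$ to the sides of its block. This produces the triangles in the third line of the table. Step (2) produces those in the second and sixth lines; note that $B_{2j+4}$ is the barycenter of the cell $B_{2j+3}A_{2j+2}C_{2j+7}$. Step (3) only bisects triangles having a side of length two in an odd row. It produces the triangles in the first, fourth and fifth lines.

(ii) In the second and third lines, the side $\alpha\beta$ has height two and meets row $k$ at distance $1/2$ from $\gamma$. In the other lines, the triangle has a unit side in a row and height one. So every triangle has area $1/2$.

In each line, $\alpha$ and $\beta$ are distinct and nonzero modulo $2$, hence independent. Finally $u,v>0$, and substitution gives
$$
(u+v+1)\gamma=v\alpha+u\beta .
$$

(iii) The apexes in $\Sigma_k$ are $A_1,\dots,A_{k-2}$ and $B_1,\dots,B_{k-1}$, each occurring once. Take the strips from the top down. In each strip take first $B_1,B_2$, and then $B_{2j+3},A_{2j+1},A_{2j+2},B_{2j+4}$ for $j=0,1,\dots$. This order has the required property, because $A_0$ is a boundary point, and each $C_i$ is either a boundary point or an apex in the strip above.
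\end{proof}

\begin{proposition}\label{allreal}
Let $D\ge1$ be odd, and let $0\le l\le (D-1)(D-2)/2$. There is a polynomial of degree $D$ with $(D-1)(D-2)/2-l$ caps and $l$ cups, whose leading form has $D$ crossings.
\end{proposition}

\begin{proof}
The case $D=1$ is trivial. For $D\ge3$, put $c_\alpha=1$ at the lattice points of $\partial\Delta_D$. Go through the $(D-1)(D-2)/2$ triangles \eqref{table} in the order of Lemma \ref{cells}(iii). At each of them $c_\alpha$ and $c_\beta$ are already fixed. By Lemma \ref{trinomial}, we can choose $c_\gamma=\pm1$ to obtain a cap or a cup, as we wish. We choose a cup $l$ times.

In $\mathcal T_D$ the hypotenuse is divided into $D$ unit sides, and each corresponding binomial changes sign at $t=-1$. Now apply Lemma \ref{glue}.
\end{proof}

\subsection{The least upper bound for even degree}

\begin{proposition}\label{even}
Let $d\ge2$ and $r$ be even, with $0\le r\le d$. Let $0\le l\le(d-2)(d-3)/2$. There is a polynomial of degree $d$ with $E(d,r)-l$ caps and $l$ cups, whose leading form has $r$ crossings.
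\end{proposition}

\begin{proof}
Put $D=d-1$. Let $g$ be given by Proposition \ref{allreal}, and let $\varphi$ be its leading form. It has $D$ distinct real linear factors. So it is positive exactly on $D$ disjoint open arcs $I_1,\dots,I_D$ of the unit circle, and negative on their antipodes.

Fix a closed arc $J_0\subset I_1$. Choose linear forms $\ell_1,\dots,\ell_r$ vanishing at distinct points of $J_0$. As $r$ is even, we may assume that their product is positive outside $\pm J_0$. Choose linear forms $\ell'_1,\dots,\ell'_{(d-r)/2}$ vanishing at distinct points $\theta_j\in I_1\setminus J_0$. For $\eta>0$ put
$$
\psi=-\prod_{i=1}^r\ell_i\prod_{j=1}^{(d-r)/2}\bigl((\ell'_j)^2+\eta(x^2+y^2)\bigr).
$$
This form has degree $d$ and $r$ crossings, and it is negative outside $\pm J_0$.

The function $\varphi^{d}/|\psi|^{D}$ is positive on $I_2,\dots,I_D$ and vanishes at their ends. As $\eta\to0$, it tends to infinity at each $\theta_j$ and stays bounded at the ends of a fixed small arc around $\theta_j$. By Lemma \ref{twoforms}, for small $\eta$ the polynomial $\varphi+\psi$ has $D-1+(d-r)/2$ caps, none of which contains the origin.

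Let $f=g+s\psi$. As $s\to0^+$, we have $f\to g$ and $s^Df(z/s)\to\varphi(z)+\psi(z)$, uniformly on compact sets. So for small $s$ the polynomial $f$ keeps the caps and cups of $g$. It also has the caps of $\varphi+\psi$, dilated by $1/s$, and these are disjoint from the former ones. The number of caps obtained is
$$
\frac{(D-1)(D-2)}2-l+(D-1)+\frac{d-r}2=E(d,r)-l. \qedhere
$$
\end{proof}

\subsection{The least upper bound for odd degree}

The preceding argument needs a leading form which is negative on almost the whole circle, so it does not apply in odd degree. We use $\mathcal T'_d$ instead. The main point is to choose the polynomial on the cell $L$, whose vertices are the exponents of $y^{d-2}$, $y^d$ and $x^5y^{d-5}$.

\begin{lemma}\label{ridge}
Let $d\ge5$ be odd and $e\in\{0,1\}$. There is a polynomial $g$, with all its exponents in $L$, such that
\begin{itemize}
\item[(i)] the coefficients of $y^{d-2}$ and $x^5y^{d-5}$ are equal to $1$;
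\item[(ii)] $g$ has $4-e$ caps in $(\R^*)^2$;
\item[(iii)] the leading form of $g$, evaluated at $(t,1)$, changes sign at $1+2e$ or more points $t\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $t=x/y$. The polynomials with exponents in $L$ and with coefficient $1$ at $y^{d-2}$ are exactly those of the form
\begin{equation}\label{shape}
g=y^{d-2}+2y^{d-1}b(t)+y^dR(t),\qquad \deg b\le2,\quad \deg R\le5 .
\end{equation}
On the half-plane $y<0$ we use the coordinates $t$ and $w=-1/y>0$. With $q=b^2-R$, we have
$$
g=w^{-d}\bigl(2bw-w^2-R\bigr)=w^{-d}\bigl(q-(w-b)^2\bigr).
$$
For small $\delta>0$ take
$$
b=2t^2+t+2\delta,\qquad q=3t(t+2)(t^2-\delta^2)+24e\delta t^4 .
$$
Then
\begin{equation}\label{Rformula}
R=t^2(t-1)^2+4\delta t(2t+1)-24e\delta t^4+\delta^2\bigl(4+3t(t+2)\bigr).
\end{equation}
We find the caps at three different scales.

\smallskip
\textbf{Step 1.} \emph{One cap in $t<-2$.} Let $b_0,q_0,g_0$ be the values of $b,q,g$ at $\delta=0$, and consider
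$$
\Omega=\{t<-2,\ |w-b_0|<\sqrt{q_0}\}.
$$
For $t\le-2$ we have $0<b_0\le2t^2$, $0\le q_0\le3t^4$ and $b_0^2-q_0=t^2(t-1)^2\ge t^4$. Hence on $\overline\Omega$,
$$
w\ge b_0-\sqrt{q_0}\ge\frac{t^4}{2b_0}\ge\frac{t^2}4 .
$$
The function $g_0$ is positive in $\Omega$ and zero on $\partial\Omega$. It is bounded there by $3t^4(4/t^2)^{d}$, which tends to $0$ as $t\to-\infty$. So $g_0$ has a cap in $\Omega$. This cap persists for small $\delta$.

\smallskip
\textbf{Step 2.} \emph{Two caps near $t=0$.} Make the change of coordinates
$$
t=\delta\xi,\qquad w=b(t)+\delta^{3/2}\zeta .
$$
Uniformly on compact subsets of $\{\xi>-2\}$, we have $w/\delta\to\xi+2$ and
$$
\delta^{d-3}g\longrightarrow\frac{6\xi(\xi^2-1)-\zeta^2}{(\xi+2)^d}\qquad(\delta\to0).
$$
The set where the limit is positive has two components. One is bounded and lies over $-1<\xi<0$. The other lies over $\xi>1$, and on it the limit tends to $0$ at infinity because $d>3$. Each component contains a cap. So $g$ has two caps on which $t=O(\delta)$.

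\smallskip
\textbf{Step 3.} \emph{For $e=0$, one cap near $t=1$.} Put $t=1+\delta^{1/2}\xi$ and $w=\delta\zeta$. By \eqref{Rformula}, uniformly on compact subsets of $\{\zeta>0\}$,
$$
\delta^{d-1}g\longrightarrow \zeta^{-d}\bigl(6\zeta-\xi^2-12\bigr)\qquad(\delta\to0).
$$
The limit is positive exactly in the region $\zeta>2+\xi^2/6$, and it tends to $0$ at infinity in that region. So it has a cap, and $g$ has a cap on which $t=1+O(\delta^{1/2})$.

\smallskip
For small $\delta$ these $4-e$ caps are disjoint. If $e=1$, then \eqref{Rformula} also gives
$$
R(1/2)>0,\qquad R(1)=-12\delta+13\delta^2<0,\qquad R(2)>0 .
$$
Fix such a $\delta$, and replace $R$ by $R+\varepsilon t^5$ with $\varepsilon>0$ small. The caps and these three signs persist. The new $R$ has degree five and tends to $\pm\infty$ as $t\to\pm\infty$. So it changes sign at least $1+2e$ times.

Finally substitute $\varepsilon^{-1/5}t+t_0$ for $t$. This is a linear change of $(x,y)$ which preserves the form \eqref{shape} and makes $R$ monic. For large $t_0$, neither the caps nor the real roots of $R$ meet $t=0$.
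\end{proof}

\begin{proposition}\label{odd}
Let $d\ge5$ and $r$ be odd, with $1\le r\le d-2$. Let $0\le l\le (d-1)(d-2)/2-2$. There is a polynomial of degree $d$ with $E(d,r)-l$ caps and $l$ cups, whose leading form has $r$ crossings.
\end{proposition}

\begin{proof}
Write $r=1+2e+2a$ with $e\in\{0,1\}$ and $0\le a\le(d-5)/2$. We use the subdivision $\mathcal T'_d$ and the notation \eqref{topcells}.

At the lattice points of $L$, take the coefficients of the polynomial of Lemma \ref{ridge}. At the other lattice points of $\partial\Delta_d$ take the coefficient $1$, except at the midpoints $C_{2j+6}$ of the upper sides of the $U_j$, which we treat below. In particular, all vertices on the boundary other than $C_0$ have coefficient $1$.

There are $(d-1)(d-2)/2-2$ triangles \eqref{table} in $\mathcal T'_d$. None of them has as a vertex a midpoint $C_{2j+6}$ of the top row, or a point of $L$ other than $A_0$ and $C_5$. As in Proposition \ref{allreal}, we choose their apex coefficients successively, so that $l$ of them give cups and the others give caps.

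The polynomial on $U_j$ is $\varphi_j+\psi_j$, where
$$
\varphi_j=c_j\,x^{2j+3}y^{d-2j-4},\qquad
\psi_j=x^{2j+5}y^{d-2j-7}\bigl(x^2+c'_jxy+y^2\bigr).
$$
Here $c_j=\pm1$ is the coefficient already chosen at $B_{2j+3}$, and $c_j'$ is the coefficient at $C_{2j+6}$, which is still free.

For $a$ values of $j$, put $c_j'=3$. Then $\psi_j(t,1)$ changes sign at two nonzero points.

For the other values of $j$, put $c_j'=-c_j(2-\eta)$ with $\eta>0$ small. Both exponents in $\varphi_j$ are odd, so $\varphi_j>0$ at the two points of the unit circle where $x=c_jy$. Since $\psi_j$ has odd degree, it is negative near one of them, say $\theta$, on an arc independent of $\eta$. As $\eta\to0$, the function $\varphi_j^d/|\psi_j|^{d-1}$ tends to infinity at $\theta$ and stays bounded at the ends of this arc. By Lemma \ref{twoforms}, $\varphi_j+\psi_j$ has a cap in $(\R^*)^2$.

Lemma \ref{glue} now gives a polynomial of degree $d$ with $l$ cups, whose leading form has $1+2e+2a=r$ crossings. The number of its caps obtained in this way is
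$$
\left(\frac{(d-1)(d-2)}2-2-l\right)+(4-e)+\left(\frac{d-5}2-a\right)=E(d,r)-l. \qedhere
$$
\end{proof}

\begin{proof}[Proof of the sharpness in Theorem \ref{main1}]
Take $l=0$. For even $d$ use Proposition \ref{even} with $r=0$. For odd $d\ge5$ use Proposition \ref{odd} with $r=1$. In both cases $E(d,r)=[((d-1)^2+1)/2]$. For $d=3$ use Proposition \ref{allreal}, with $r=3$ and $E(3,3)=1$. In each case Lemma \ref{exact} gives the required polynomial.
\end{proof}

{\bf Remark 3.1.} The values of $\mu(d)$ for $d=2,\dots,8$ are $1,1,5,8,13,18,25$. The cell $L$ fits in $\Delta_d$ only for $d\ge5$, in agreement with the exceptional value $\mu(3)=1$. For $d=5$, four of the eight maxima come from $L$ and four from trinomials.

\section{Distributions of maxima and minima when all critical points are real}

Call a polynomial of degree $d$ \emph{totally real} if it has $(d-1)^2$ nondegenerate real critical points. For such a polynomial $m_\times=(d-1)^2-m_+-m_-$, so the pair $(m_+,m_-)$ determines the distribution of its critical points.

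\begin{theorem}\label{main2}
Let $d\ge2$, and let $m_+,m_-$ be nonnegative integers. There is a totally real polynomial of degree $d$ with exactly $m_+$ local maxima and $m_-$ local minima if and only if
\begin{equation}\label{range}
\frac{(d-1)(d-2)}2\le m_++m_-\le\left[\frac{(d-1)^2+1}2\right]
\end{equation}
and
\begin{equation}\label{exceptions}
(d;m_+,m_-)\notin\{(3;2,0),\ (3;0,2),\ (4;3,2),\ (4;2,3)\}.
\end{equation}
\end{theorem}

For $d\le4$ this agrees with the classification in \cite{Va}. We include those degrees in the proof for completeness.

\begin{proof}
The integers in the range \eqref{range} are exactly the numbers $E(d,r)$ with $0\le r\le d$ and $r\equiv d\pmod2$.

\emph{Necessity.} Let $f$ be totally real. Its partial derivatives have $(d-1)^2$ simple common zeros in the plane. By B\'ezout's theorem they have no common factor and no common zero at infinity. So the leading form of $f$ has no multiple factor, and $f$ is generic. Proposition \ref{count} gives $m_++m_-=E(d,r)$, where $r$ is the number of real linear factors of the leading form. This proves \eqref{range}.

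The two cubic cases in \eqref{exceptions} are excluded by $\mu(3)=1$, applied to $f$ and $-f$. In the two quartic cases $m_++m_-=5$, so $r=0$ and the leading form is definite. Replacing $f$ by $-f$ if necessary, assume that it is positive. The restriction of $f$ to any line is then a quartic with positive leading coefficient, which has at most one local maximum. Hence $m_+\le1$, a contradiction.

\emph{Sufficiency.} Write $m_++m_-=E(d,r)$. Since $f$ can be replaced by $-f$, we may assume that
$$
m_-\le\left[\frac{E(d,r)}2\right].
$$
By Lemma \ref{exact}, it is enough to check that $l=m_-$ is allowed in one of Propositions \ref{allreal}, \ref{even} and \ref{odd}.

\textbf{Case 1.} $d$ is odd and $r=d$. Then $E(d,r)=(d-1)(d-2)/2$, and Proposition \ref{allreal} applies.

\textbf{Case 2.} $d\ge5$ is odd and $r\le d-2$. Then $m_-\le(d-1)^2/4$, and
$$
\frac{(d-1)(d-2)}2-2-\frac{(d-1)^2}4=\frac{(d-1)(d-3)}4-2\ge0 .
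$$
So Proposition \ref{odd} applies.

\textbf{Case 3.} $d$ is even and $d\ne4$. Since $E(d,0)=d(d-2)/2+1$ is odd, we have $m_-\le d(d-2)/4$. Moreover
$$
\frac{(d-2)(d-3)}2-\frac{d(d-2)}4=\frac{(d-2)(d-6)}4\ge0 .
$$
So Proposition \ref{even} applies.

\textbf{Case 4.} $d=4$, or $d=3$ and $r=1$. For $d=4$, Proposition \ref{even} covers $m_-\le1$. By \eqref{exceptions}, the only remaining pair is $(2,2)$. It is realized by $(x^2-1)^2-(y^2-1)^2$. For $d=3$ and $r=1$, the only allowed pair is $(1,1)$. It is realized by $x^3-3x+y^3-3y$.
\end{proof}

The orbits of the Hamiltonian vector field $(-H_y,H_x)$ turn clockwise around a nondegenerate maximum of $H$, and counterclockwise around a nondegenerate minimum. Such a field of degree $n$ with $2r$ infinite critical points has at most $[(n^2+1-r)/2]$ centers, by \cite[Theorem 3.1]{HLX}. Taking $d=n+1$ in Cases 1--3 above, we obtain the following strengthening of the sharpness of this bound.

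\begin{corollary}\label{centers}
Let $n\ge4$ and $0\le r\le n+1$, with $r\not\equiv n\pmod2$. For every $l$ with $0\le l\le(n^2+1-r)/2$, there is a polynomial Hamiltonian vector field of degree $n$ with exactly $2r$ infinite critical points and $(n^2+1-r)/2$ centers, of which exactly $l$ rotate counterclockwise.
\end{corollary}

{\bf Remark 4.1.} Theorem \ref{main1} holds for all polynomials, while Theorem \ref{main2} concerns only the totally real ones. We do not classify here the distributions of polynomials with fewer than $(d-1)^2$ real critical points.

\end{document}
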